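\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem{nots}[thm]{Notations}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\err}{\mathfrak{e}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sW}{\mathsf{W}}
\numberwithin{equation}{section}

\title[Explicit shallow water models of arbitrary precision]{Explicit weakly dispersive shallow water models of arbitrary precision over large amplitude topography}
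\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shallow water models, Dirichlet-Neumann operator, large topography, long time well-posedness, full justification}
\subjclass[2020]{Primary: 76B15; 35Q35; 35C20}

\begin{document}

\begin{abstract}
For every integer $k\ge1$ we construct a Hamiltonian model for surface gravity waves over a topography of large amplitude, in horizontal dimension one or two, with precision $O(\mu^k\ve^{2k})$. Here $\mu$ is the shallow water parameter and $\ve$ the nonlinear parameter. The bathymetry parameter $\beta$ does not enter the error. The model is a finite combination of Fourier multipliers and pointwise products, and is not coupled to any elliptic problem. We prove that it is well-posed on the time scale $1/\ve$, uniformly in $\mu$ and $\beta$, and that on this time scale its solutions stay within $O(\mu^k\ve^{2k}t)$ of smooth solutions of the water waves equations. The linear part of the model is a polynomial in $\beta$ of degree $O(1+\log(1/\ve))$, and we show that this order of growth cannot be lowered.
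\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

Gravity waves over an uneven bottom are governed by three dimensionless numbers. If $H_0$ is the depth, $\ell_0$ the wavelength, and $a_{\rm surf}$, $a_{\rm bott}$ the amplitudes of the surface and of the bottom, these are
\[
\mu=\frac{H_0^2}{\ell_0^2},\qquad \ve=\frac{a_{\rm surf}}{H_0},\qquad \beta=\frac{a_{\rm bott}}{H_0}.
\]
A model for long waves crossing a high obstacle should become exact as soon as one of $\mu$ and $\ve$ tends to zero, even when $\beta$ is of order one. For this reason Emerald and Paulsen \cite{EP} single out $O(\mu^k\ve^l)$, with $k,l\ge1$, as the ideal form of the error.

Over a flat bottom, Emerald \cite{Emerald} obtained the precisions $O(\mu\ve)$ and $O(\mu^2\ve)$ with full dispersion models. Their extensions to variable bottoms by Duch\^ene \cite{Duchene} have errors $O(\mu(\ve+\beta))$ and $O(\mu^2(\ve+\beta))$. The closest work to ours is \cite{EP}, which proves the consistency of explicit models at the orders
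\begin{equation}\label{EPorders}
O(\mu\ve+\mu^2\beta^2)\qquad\text{and}\qquad O(\mu^2\ve+\mu\ve\beta+\mu^2\beta^2).
\end{equation}
It also reaches $O(\mu\ve)$, but with a model that requires solving an elliptic problem in $d+1$ variables at each time. Well-posedness is left open there. Among other approaches, the Isobe--Kakinuma model \cite{Iguchi} attains any order in $\mu$, but it contains an elliptic system and its error does not vanish with $\ve$. Kirkeby and Halsne \cite{KH} approximate the linear operator by the Weyl quantization of its semiclassical symbol.

A second difficulty is the time scale. Nonlinear effects appear at times of order $1/\ve$, while the usual energy estimates stop at $1/\max\{\ve,\beta\}$. This is the time obtained in \cite{ASL} for the water waves equations and in \cite{EP2} for a Whitham--Green--Naghdi system. With $\beta$ of order one, the scale $1/\ve$ is known for the non-dispersive shallow water equations \cite{BM} and for particular one-dimensional Boussinesq systems \cite{MG1,LSX}. For the water waves equations it was reached by M\'esognon-Gireau \cite{MG2} with surface tension, and very recently by Fradin and Melinand \cite{FM} without it.

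In the present work we obtain the precision $O(\mu^k\ve^l)$ for all $k$ and $l$. The models are explicit and Hamiltonian, and they are well-posed and convergent on the time scale $1/\ve$ for $d=1,2$. No smallness is assumed on $\mu$, $\ve$, $\beta$ or on the slope of the bottom.

The construction rests on three ideas, each of which has a history.

First, we expand the Dirichlet-Neumann operator in the amplitudes of the surface and of the bottom, as in \cite{CS,CGNS}. The series in $\beta$ need not converge. However, the operator continues analytically along the real axis, as shown by Nicholls and Reitich \cite{NR}, and such a series can be summed after a conformal change of variable (see \cite{BR} and \cite[Section 2.2]{Barvinok}). We prove that this summation converges geometrically and uniformly in $\mu$, and that it preserves the shallow water expansion to any prescribed order.

Second, truncated expansions in the surface amplitude are believed to be ill-posed \cite{ABN,DM}. Following Duch\^ene and Melinand \cite{DM}, we filter the nonlinear part of the Hamiltonian and use Alinhac's good unknown. They treated the quadratic model over a flat bottom for $\mu\ge1$, suggested an extension to shallow water, and conjectured a similar result at every order. Our theorems give a result of this kind for $\mu\le1$ with topography. They do not settle that conjecture as stated, because our filter acts on both unknowns and at a lower frequency.

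Third, we measure regularity with powers of the linear operator. These commute with the linear flow, as do the time derivatives used in \cite{BM,MG1,MG2}.

\begin{nots}\leavevmode
\begin{itemize}
\item We fix $d\in\{1,2\}$, $b\in C_c^\infty(\R^d)$, $h_{\min}\in(0,1)$ and an integer $k\ge1$. The parameters satisfy $\mu,\ve\in(0,1]$, $\beta\in[0,1]$ and $h_b:=1-\beta b\ge h_{\min}$. We set $\delta=\sqrt\mu$.
\item Constants may depend on $d,b,h_{\min},k$, on the cut-off $\chi$ below and on regularity indices. They never depend on $\mu,\ve,\beta$ or on the integer $n$ of Definition \ref{defL}. We write $a\lesssim a'$ for $a\le Ca'$, and $a\simeq a'$ if also $a'\lesssim a$.
\item The symbols $\nabla$ and $\Delta$ refer to $X\in\R^d$. We write $|\cdot|_2$ for the $L^2$ norm and $(f,g)=\int fg\dd X$. For a positive function $\omega(\xi)$, we write $|u|_\omega=|\omega(D)u|_2$.
\item We set $\jb\xi=(1+|\xi|^2)^{1/2}$, $\fl\xi=\min\{1,|\xi|\}$, and
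\[
\mm(\xi)=\jb\xi\jb{\delta\xi}^{-1/2},\qquad \pp(\xi)=|\xi|\jb{\delta\xi}^{-1/2}.
\]
Then $\jb\xi^{1/2}\le\mm\le\jb\xi$, $\pp\simeq\fl\xi\mm$ and $\mu\mm^2\le\jb\xi$. Both $\mm$ and $\mm^2/\jb\xi$ are nondecreasing in $|\xi|$.
\item For $N\in\mathbb N$, $X^N$ is the completion of $\mathscr S(\R^d)^2$ for the norm
\[
\|(\zeta,\psi)\|_N=|\zeta|_{\mm^{2N}}+|\psi|_{\mm^{2N}\pp},
\]
with $\psi$ defined up to a constant. We have
\[
|\zeta|_{H^N}+|\nabla\psi|_{H^{N-1/2}}\lesssim\|(\zeta,\psi)\|_N\lesssim|\zeta|_{H^{2N}}+|\nabla\psi|_{H^{2N}}.
\]
\end{itemize}
\end{nots}

\subsection{The consistency problem and main results}

Given a surface $\eta$ and a function $\psi$, let $\Phi$ solve $\mu\Delta\Phi+\partial_z^2\Phi=0$ in $\{-1+\beta b<z<\eta\}$, with $\Phi=\psi$ at $z=\eta$ and $\partial_z\Phi=\mu\beta\nabla b\cdot\nabla\Phi$ at the bottom. The Dirichlet-Neumann operator is $\mathcal G^\mu[\eta,\beta b]\psi=(\partial_z\Phi-\mu\nabla\eta\cdot\nabla\Phi)|_{z=\eta}$. We abbreviate
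\[
G[\eta]=\frac1\mu\mathcal G^\mu[\eta,\beta b],\qquad
\mathcal Q[\eta]\psi=|\nabla\psi|^2-\mu\frac{(G[\eta]\psi+\nabla\eta\cdot\nabla\psi)^2}{1+\mu|\nabla\eta|^2}.
\]
The water waves equations read
\begin{equation}\label{WW}
\begin{cases}
\partial_t\zeta-G[\ve\zeta]\psi=0,\\
\partial_t\psi+\zeta+\frac\ve2\mathcal Q[\ve\zeta]\psi=0,
\end{cases}
\end{equation}
and the non-cavitation condition is
\begin{equation}\label{noncav}
h_b+\ve\zeta\ge h_{\min}.
\end{equation}

We first define the operator that carries the topography. As in \cite{EP}, let $\mathrm F_1=\tanh(\delta|D|)/(\delta|D|)$ and $\mathrm F_3=\operatorname{sech}(\delta|D|)$.

\begin{Def}\label{defL}
For $i\ge1$ let $\mathrm B_i=\frac1{i!}\nabla\cdot(b^i\nabla\,\bullet)$. Let $\mathrm Y_i=(-\mu\Delta)^{(i-1)/2}\mathrm F_1$ for $i$ odd and $\mathrm Y_i=-(-\mu\Delta)^{(i-2)/2}$ for $i$ even. Set $\Theta_0=\mathrm F_3$, $L_0=-\mathrm F_1\Delta$, and for $j\ge1$
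\begin{equation}\label{recL}
\Theta_j=-\mu\sum_{i=1}^j\mathrm Y_i\mathrm B_i\Theta_{j-i},\qquad
L_j=\mathrm F_3\sum_{i\le j,\ i\ \rm odd}(-\mu\Delta)^{(i-1)/2}\mathrm B_i\Theta_{j-i}.
\end{equation}
Let $\rho>0$ be the number fixed in Subsection \ref{sTrans}, which depends only on $h_{\min}$ and $|b|_{W^{1,\infty}}$. Put
\[
\gamma=1-e^{-2/\rho},\qquad\kappa=\frac{2\gamma}{1+\gamma}\in(0,1),\qquad\Lambda(w)=-\frac\rho2\log(1-\gamma w).
\]
For $n\ge0$, let $c_{n,j}\in[0,1]$ be the sum of the coefficients of $w^0,\dots,w^{n-1}$ in $\Lambda(w)^j$. We define
\begin{equation}\label{L}
L=\sum_{j=0}^{2k-1}\beta^jL_j+\sum_{j=0}^{n-1}c_{n,j}\,\beta^{2k+j}L_{2k+j}.
\end{equation}
\end{Def}

We shall see that $L$ is symmetric. The nonlinear terms are built from it as follows.

\begin{Def}\label{defG}
Set $G_1[\eta]=-\nabla\cdot(\eta\nabla\,\bullet)-\mu L\eta L$ and, for $j\ge1$,
\begin{equation}\label{recG}
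G_{j+1}[\eta]=\frac1{j+1}\sum_{i+i'+2r=j}(-\mu)^{r+1}\,\mathsf N_i^*\,\eta|\nabla\eta|^{2r}\,\mathsf N_{i'},
\end{equation}
where $\mathsf N_0=L$, $\mathsf N_1=G_1[\eta]+\nabla\eta\cdot\nabla$, and $\mathsf N_i=G_i[\eta]$ for $i\ge2$. These operators are symmetric. We denote by $Q_j[\eta]\psi$ the $L^2$ gradient of $\eta\mapsto(G_j[\eta]\psi,\psi)$.
\end{Def}

The precision of all our approximations is
\[
\err=\mu^k\big(\ve^{2k}+\beta^{2k}\kappa^n\big).
\]

\begin{prop}\label{propDN}
There is an integer $s_k\ge1$ with the following property. Let $s,n\in\mathbb N$, and let $(\zeta,\psi)$ satisfy \eqref{noncav} and
\begin{equation}\label{bound}
|\zeta|_{H^{s+s_k}}+|\nabla\psi|_{H^{s+s_k}}\le M.
\end{equation}
Then
\[
\Big|G[\ve\zeta]\psi-L\psi-\sum_{j=1}^{2k-1}\ve^jG_j[\zeta]\psi\Big|_{H^s}
+\Big|\ve\mathcal Q[\ve\zeta]\psi-\sum_{j=1}^{2k-1}\ve^jQ_j[\zeta]\psi\Big|_{H^s}\le C(M)\,\err.
\]
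\end{prop}

Fix an even function $\chi\in C_c^\infty(\R^d;[0,1])$ equal to $1$ near the origin, and set
\[
K=(\mu\ve)^{-1/6},\qquad J=\chi(D/K).
\]
The model of order $k$ is
\begin{equation}\label{model}
\begin{cases}
\partial_t\zeta-L\psi-\sum_{j=1}^{2k-1}\ve^jJG_j[J\zeta]J\psi=0,\\[1ex]
\partial_t\psi+\zeta+\frac12\sum_{j=1}^{2k-1}\ve^jJQ_j[J\zeta]J\psi=0.
\end{cases}
\end{equation}
It is the canonical system $\partial_t\zeta=\delta_\psi H$, $\partial_t\psi=-\delta_\zeta H$ for the Hamiltonian
\[
H=\frac12|\zeta|_2^2+\frac12(L\psi,\psi)+\frac12\sum_{j=1}^{2k-1}\ve^j(G_j[J\zeta]J\psi,J\psi).
\]

\begin{thm}[Consistency]\label{thmCons}
Let $s,n\in\mathbb N$. A solution of \eqref{WW} that satisfies \eqref{noncav} and \eqref{bound} on a time interval solves \eqref{model} on that interval, up to residuals bounded in $H^s$ by $C(M)\err$.
\end{thm}

\begin{thm}[Long time well-posedness]\label{thmWP}
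There are integers $n_0$ and $N_0$ such that the following holds for $n\ge n_0$ and $N\ge N_0$. If $U_0=(\zeta_0,\psi_0)$ satisfies \eqref{noncav} and $\|U_0\|_N\le M$, then \eqref{model} has a unique solution $U\in C([0,T/\ve];X^N)$ with $U(0)=U_0$, where $T=T(M)>0$. It depends continuously on $U_0$, and
\[
\sup_{0\le t\le T/\ve}\|U(t)\|_N\le C(M)\|U_0\|_N.
\]
\end{thm}

\begin{thm}[Convergence]\label{thmConv}
Let $n\ge n_0$ and $N\ge N_0$. Let $U'$ be a solution of \eqref{WW} on $[0,T'/\ve]$ that satisfies \eqref{noncav} and \eqref{bound} with $s=2N+1$. Let $U$ be the solution of \eqref{model} with the same initial data. Then there is $T=T(M)>0$ such that
\begin{equation}\label{conv}
\|U(t)-U'(t)\|_N\le C(M,T')\,\err\,t\qquad\text{for }0\le t\le\min\{T,T'\}/\ve.
\end{equation}
If $\err/\ve$ is small enough in terms of $M$ and $T'$, then $U$ exists and \eqref{conv} holds on all of $[0,T'/\ve]$.
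\end{thm}

Choosing $n$ so that $\kappa^n\le\ve^{2k}$ removes $\beta$ from the error.

\begin{cor}\label{corMain}
With $n=n_0+\lceil 2k\log\ve/\log\kappa\rceil$, Theorems \ref{thmCons}--\ref{thmConv} hold with $\err\le2\mu^k\ve^{2k}$. In particular, every precision $O(\mu^{k}\ve^{l})$ is attained by an explicit Hamiltonian model that is well-posed on the time scale $1/\ve$, uniformly in $\mu$ and $\beta$.
\end{cor}

\begin{remark}\leavevmode
\begin{itemize}
\item For $k=1$, the model has precision $O(\mu\ve^2)$ and is the Boussinesq type system
\[
\begin{cases}
\partial_t\zeta-L\psi+\ve J\nabla\cdot\big((J\zeta)\nabla J\psi\big)+\mu\ve JL\big((J\zeta)LJ\psi\big)=0,\\
\partial_t\psi+\zeta+\frac\ve2J\big(|\nabla J\psi|^2-\mu(LJ\psi)^2\big)=0.
\end{cases}
\]
\item One may also keep $n$ fixed. The case $k=2$ then gives $O(\mu^2\ve^4+\mu^2\beta^4)$, which improves on both orders in \eqref{EPorders}.
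\item Applying $L$ takes $O((k+n)^2)$ Fourier multipliers and products, and nothing is inverted. For $\beta=0$, the dispersion relation is that of the water waves equations.
\item Theorem \ref{thmConv} takes the solution $U'$ as given. Its existence is the subject of \cite{ASL} on the scale $1/\max\{\ve,\beta\}$ and of \cite{FM} on the scale $1/\ve$. Our proofs use neither result.
\item We do not prove well-posedness without the filter $J$. The rate $\kappa$ is close to $1$ for steep bottoms, and we make no claim about numerical efficiency.
\end{itemize}
\end{remark}

The last result shows that the logarithmic degree in Corollary \ref{corMain} is optimal among linear parts that are polynomial in $\beta$. This holds even for the weaker precision $O(\ve)$.

\begin{prop}\label{propLower}
Suppose that $0\le b\le1$ and that $b=1$ on the unit ball. Let $s\ge0$ and $C_0>0$. Assume that, for some $\ve\in(0,1]$ and every $\mu\in(0,1]$, there is an operator-valued polynomial $\Pi$ of degree at most $n$ such that
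\[
\big|\tfrac1\mu\mathcal G^\mu[0,\beta b]\psi-\Pi(\beta)\psi\big|_2\le C_0\,\ve\,|\psi|_{H^s}
\qquad\text{for all }\beta\in[0,\tfrac12],\ \psi\in C_c^\infty(\R^d).
\]
Then $n\ge c\log(1/\ve)-C$, where $c,C>0$ depend only on $d$, $s$ and $C_0$.
\end{prop}

\subsection{Outline}

Section \ref{sDN} concerns the Dirichlet-Neumann operator. We extend it to complex amplitudes, expand it in $\mu$, and sum its series in $\beta$. We also prove Proposition \ref{propLower} there. Section \ref{sDer} contains the proofs of Proposition \ref{propDN} and Theorem \ref{thmCons}. In Section \ref{sWP} we prove a stability estimate, from which Theorems \ref{thmWP} and \ref{thmConv} both follow. The appendix contains the symbolic calculus and the estimates on the quadratic terms.

\section{Asymptotic expansions of the Dirichlet-Neumann operator}\label{sDN}

\subsection{The transformed Laplace equation}\label{sTrans}

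In this section the surface is $z=\eta$, the bottom is $z=-1+\lambda b$, and $G=\frac1\mu\mathcal G^\mu[\eta,\lambda b]$. We map the strip $\mathcal S=\R^d\times(-1,0)$ onto the fluid by $z=y+\sigma(X,y)$, with one of the two choices
\begin{align}
\sigma&=(1+y)\eta-y\lambda b,\label{sig1}\\
\sigma&=\lambda b\,\frac{\max\{-y-y_0,0\}}{1-y_0},\qquad y_0=\frac{h_{\min}}2.\label{sig2}
\end{align}
The second one is used only when $\eta=0$. Put $\nabla^\delta=(\nabla,\delta^{-1}\partial_y)$ and
\[
\mathcal D(\phi,v)=\int_{\mathcal S}P\nabla^\delta\phi\cdot\nabla^\delta v,\qquad
P=\begin{pmatrix}(1+\partial_y\sigma)\mathrm{Id}&-\delta\nabla\sigma\\[1ex]
-\delta\nabla\sigma^T&\dfrac{1+\mu\nabla\sigma\cdot\nabla\sigma}{1+\partial_y\sigma}\end{pmatrix}.
\]
Let $\mathcal V=\{v\in H^1(\mathcal S):v|_{y=0}=0\}$. The transformed potential $\phi$ satisfies $\phi|_{y=0}=\psi$ and $\mathcal D(\phi,v)=0$ for all $v\in\mathcal V$. Moreover,
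\begin{equation}\label{var}
(G\psi,v|_{y=0})=\mathcal D(\phi,v)\qquad\text{for all }v\in H^1(\mathcal S).
\end{equation}

For $\eta=0$ and $\lambda\in[0,\beta]$, both choices give $1+\partial_y\sigma\ge h_{\min}/2$, so $P$ is uniformly positive definite. Since $P$ is a smooth function of $(\partial_y\sigma,\delta\nabla\sigma)$, there are $\rho,c>0$, depending only on $h_{\min}$ and $|b|_{W^{1,\infty}}$, such that for both choices
\begin{equation}\label{coer}
|1+\partial_y\sigma|\ge c,\qquad\operatorname{Re}(PY\cdot\overline Y)\ge c|Y|^2\quad(Y\in\mathbb C^{d+1})
\end{equation}
whenever $\eta=0$ and $\lambda$ belongs to
\[
\Omega_\beta=\{\lambda\in\mathbb C:\operatorname{dist}(\lambda,[0,\beta])<\rho\}.
\]
This fixes $\rho$. In the same way, if $\zeta$ satisfies \eqref{noncav}, then \eqref{coer} holds for the choice \eqref{sig1} with $\lambda=\beta$ and $\eta=\tau\zeta$, provided that $\operatorname{dist}(\tau,[0,\ve])<\rho'$. Here $\rho'$ and $c$ also depend on $|\zeta|_{W^{1,\infty}}$.

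Assume \eqref{coer}. By the Lax--Milgram theorem, for each $F\in L^2(\mathcal S)^{d+1}$ there is a unique $u\in\mathcal V$ such that $\mathcal D(u,v)=\int F\cdot\nabla^\delta v$ for all $v\in\mathcal V$. We write $\mathsf RF=\nabla^\delta u$. Let $H^{r,0}=L^2(-1,0;H^r(\R^d))$. Horizontal difference quotients give
\begin{equation}\label{ell}
\|\mathsf RF\|_{H^{r,0}}\le C\|F\|_{H^{r,0}},\qquad r\in\mathbb N,
\end{equation}
where $C$ depends only on $c$ and on $\sup_{|\alpha|\le r}\|\partial_X^\alpha P\|_{L^\infty}$. The operator $\mathsf R$ depends holomorphically on $P$.

Let $\phi^\flat=\cosh((y+1)\delta|D|)\mathrm F_3\psi$ be the potential for the flat strip. It satisfies $\|\nabla^\delta\phi^\flat\|_{L^2}^2=(L_0\psi,\overline\psi)\simeq|\psi|_\pp^2$. With $\mathsf E=P-\mathrm{Id}$ we have
\begin{equation}\label{phi}
\nabla^\delta\phi=(1-\mathsf R\mathsf E)\nabla^\delta\phi^\flat.
\end{equation}
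Formulas \eqref{var} and \eqref{phi} extend $G$ holomorphically to all complex $(\eta,\lambda)$ for which \eqref{coer} holds. In particular,
\[
g(\lambda)=\tfrac1\mu\mathcal G^\mu[0,\lambda b]
\]
is holomorphic on $\Omega_\beta$. By the identity theorem, it does not depend on the choice between \eqref{sig1} and \eqref{sig2}. Taking for $v$ the flat extension of $\psi'$ in \eqref{var} gives
\begin{equation}\label{form}
|(g(\lambda)\psi,\psi')|\lesssim|\psi|_\pp|\psi'|_\pp\quad(\lambda\in\Omega_\beta),\qquad (g(\beta)\psi,\psi)\gtrsim|\psi|_\pp^2.
\end{equation}
The lower bound, for real $\psi$, holds because $\phi^\flat$ minimizes $\|\nabla^\delta\phi\|_{L^2}$ among the extensions of $\psi$.

\subsection{Shallow water expansion for complex amplitudes}

The next expansion is classical for real data \cite[Section 3.6]{Lannes}. We need it for complex data, together with the degree of its terms.

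\begin{lemma}\label{lemSW}
There are differential operators $S_j$, independent of $\mu$, whose coefficients are polynomials of degree at most $2j+1$ in $\eta$, $\lambda b$ and their derivatives, with the following property. If \eqref{coer} holds for \eqref{sig1}, then for all integers $l\ge1$ and $s\ge0$,
\[
\Big|G\psi-\sum_{j<l}\mu^jS_j\psi\Big|_{H^s}\le C\mu^l|\nabla\psi|_{H^{s+2l+2}},
\]
where $C$ depends on $c$, $|\lambda|$ and $|\eta|_{H^{s+2l+5}}$. Moreover $S_0=-\nabla\cdot((1+\eta-\lambda b)\nabla\,\bullet)$.
\end{lemma}

\begin{proof}
Define polynomials in $z$ by $\Phi_0=\psi$ and
\[
\mathbf F_j=\int_{-1+\lambda b}^z\nabla\Phi_j\dd z',\qquad\Phi_{j+1}=\int_z^\eta\nabla\cdot\mathbf F_j\dd z'.
\]
By induction, their total degrees in $z$, $\eta$, $\lambda b$ and the derivatives of the last two are at most $2j$ for $\Phi_j$ and $2j+1$ for $\mathbf F_j$. Put $S_j\psi=-\nabla\cdot(\mathbf F_j|_{z=\eta})$, $\Phi=\sum_{j\le l}\mu^j\Phi_j$ and $\mathbf F=\sum_{j\le l}\mu^j\mathbf F_j$. Then
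\[
\partial_z\mathbf F=\nabla\Phi,\qquad\mu^{-1}\partial_z\Phi=-\nabla\cdot\mathbf F+\mu^l\nabla\cdot\mathbf F_l.
\]
Let $\phi_{\rm app}$, $\widetilde{\mathbf F}$ and $f$ be obtained by substituting $z=y+\sigma$ in $\Phi$, $\mathbf F$ and $\nabla\cdot\mathbf F_l$. This makes sense for complex $\sigma$, since these functions are polynomials in $z$. The chain rule gives
\[
P\nabla^\delta\phi_{\rm app}=\big(\partial_y\widetilde{\mathbf F},\ \delta(-\nabla\cdot\widetilde{\mathbf F}+\mu^lf)\big).
\]
As $\widetilde{\mathbf F}$ vanishes at $y=-1$, an integration by parts yields
\begin{equation}\label{app}
\mathcal D(\phi_{\rm app},v)=\int_{\R^d}(\widetilde{\mathbf F}\cdot\nabla v)|_{y=0}+\mu^l\int_{\mathcal S}f\,\partial_yv.
\end{equation}
Now $\phi-\phi_{\rm app}\in\mathcal V$, so \eqref{ell} gives
\[
\|\nabla^\delta(\phi-\phi_{\rm app})\|_{H^{s+1,0}}\le C\mu^l\|f\|_{H^{s+1,0}}\le C\mu^l|\nabla\psi|_{H^{s+2l+2}}.
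\]
Finally, take $v$ independent of $y$ in \eqref{var} and \eqref{app}. We find
\[
G\psi=\sum_{j\le l}\mu^jS_j\psi-\nabla\cdot\int_{-1}^0\big[P\nabla^\delta(\phi-\phi_{\rm app})\big]_X\dd y,
\]
where $[\,\cdot\,]_X$ is the horizontal component. The result follows.
\end{proof}

\subsection{Expansion with respect to the bathymetry}

We first identify the Taylor coefficients of $g$. The expansion goes back to \cite{CGNS}. The derivation by harmonic test functions is in the spirit of \cite{AFM}.

\begin{lemma}\label{lemTaylor}
For $\psi\in\mathscr S(\R^d)$ and $|\lambda|<\rho$, we have $g(\lambda)\psi=\sum_{j\ge0}\lambda^jL_j\psi$.
\end{lemma}

\begin{proof}
Let $\varphi=\phi|_{y=-1}$, which is holomorphic in $\lambda$ with values in every $H^r$. Let $\lambda$ be real and small. Let $u$ solve $\mu\Delta u+\partial_z^2u=0$ in $\R^{d+1}$, with compact horizontal spectrum. At the bottom,
\[
\partial_zu-\mu\lambda\nabla b\cdot\nabla u=\partial_zu|_{z=-1}-\mu\nabla\cdot I,\qquad I=\int_{-1}^{-1+\lambda b}\nabla u\dd z.
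\]
Green's formula therefore gives
\[
\mu(g(\lambda)\psi,u|_{z=0})=(\psi,\partial_zu|_{z=0})-(\varphi,\partial_zu|_{z=-1})-\mu\int\nabla\varphi\cdot I.
\]
Let $\hat f\in C_c^\infty$. We apply this to $u=\cosh((z+1)\delta|D|)\mathrm F_3f$ and then to $u=-(\delta|D|)^{-1}\sinh(z\delta|D|)\mathrm F_3f$. Expanding $I$ in powers of $\lambda b$, we obtain
\begin{align*}
(g(\lambda)\psi,f)&=(L_0\psi,f)+\sum_{i\ \rm odd}\lambda^i\big(\mathrm F_3(-\mu\Delta)^{(i-1)/2}\mathrm B_i\varphi,f\big),\\
(\varphi,f)&=(\mathrm F_3\psi,f)-\mu\sum_{i\ge1}\lambda^i(\mathrm Y_i\mathrm B_i\varphi,f).
\end{align*}
Comparing powers of $\lambda$ gives $\varphi=\sum\lambda^j\Theta_j\psi$ and \eqref{recL}.
\end{proof}

The energy estimates require information on the symbol of $g(\lambda)$. We use the following class.

\begin{Def}\label{defOp}
A \emph{weight} is a product of real powers of $\jb\xi$, $\jb{\delta\xi}$ and $\jb{\xi/K}$. Let $\nu$ be the sum of the Lebesgue measure on $\R^d$ and the Dirac mass at $0$. For a weight $\omega$, we write $\mathcal A\in\Op(\omega)$ if
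\[
\mathcal A=\int e^{iX\cdot\theta}\,t(\theta,D)\dd\nu(\theta)
\]
and if the seminorms
\[
\int\jb\theta^r\sup_\xi\frac{\jb\xi^{|\alpha|}}{\omega(\xi)}|\partial_\xi^\alpha t(\theta,\xi)|\dd\nu(\theta),\qquad r\in\mathbb N,\ \alpha\in\mathbb N^d,
\]
are bounded uniformly in the parameters. We call $t$ the symbol of $\mathcal A$.
\end{Def}

The calculus of this class is given in Lemma \ref{lemCalc}. Note that $L_0\in\Op(\mm^2)$.

\begin{lemma}\label{lemSymb}
For $\lambda\in\Omega_\beta$, we have $g(\lambda)-L_0=\int e^{iX\cdot\theta}t_\lambda(\theta,D)\dd\theta$. The function $t_\lambda$ is holomorphic in $\lambda$, vanishes at $\xi=0$, and satisfies, for all $r$ and $\alpha$,
\begin{equation}\label{symb}
|\partial_\xi^\alpha t_\lambda(\theta,\xi)|\lesssim\jb\theta^{-r}\jb\xi^{2-|\alpha|}\jb{\delta\xi}^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{sig2}, so that $\mathsf E$ is supported in $\operatorname{supp}b\times[-1,-y_0]$. Let $\mathbf k(\xi,y)$ be the symbol of the multiplier $\psi\mapsto\nabla^\delta\phi^\flat$. For $y\le-y_0$, it is the product of $\xi$ and of a smooth matrix function of $\delta\xi$ that decays exponentially with all its derivatives. Since $\delta\le\jb{\delta\xi}/\jb\xi$, it follows that
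\begin{equation}\label{kest}
\mathbf k(0,y)=0,\qquad|\partial_\xi^\alpha\mathbf k(\xi,y)|\lesssim\jb\xi^{1-|\alpha|}\jb{\delta\xi}^{-r}\quad\text{for all }r.
\end{equation}
The flat extension $\phi'^\flat$ of $\psi'$ is orthogonal to $\mathcal V$ for the flat Dirichlet form. Hence \eqref{var} and \eqref{phi} give
\[
((g(\lambda)-L_0)\psi,\psi')=\int_{\mathcal S}\mathsf E(1-\mathsf R\mathsf E)\nabla^\delta\phi^\flat\cdot\nabla^\delta\phi'^\flat.
\]
Decomposing $\psi$ and $\psi'$ into plane waves, we get
\begin{equation}\label{tformula}
t_\lambda(\theta,\xi)=\frac1{(2\pi)^d}\int_{\mathcal S}e^{-iX\cdot\theta}\,W_\xi\cdot\mathbf k(-\xi-\theta,y),\qquad W_\xi=\mathsf E(1-\mathsf R_\xi\mathsf E)\mathbf k(\xi,\cdot),
\end{equation}
where $\mathsf R_\xi=e^{-iX\cdot\xi}\mathsf Re^{iX\cdot\xi}$.

Set $\nabla_\xi^\delta=\nabla^\delta+(i\xi,0)$. Then $\mathsf R_\xi F=\nabla_\xi^\delta u$, where $u\in\mathcal V$ solves
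\[
\int P\nabla^\delta_\xi u\cdot\nabla^\delta_{-\xi}v=\int F\cdot\nabla^\delta_{-\xi}v\qquad(v\in\mathcal V).
\]
For real $\xi_0$, Poincar\'e's inequality gives $\|u\|_{L^2}\le\delta\|\nabla^\delta_{\xi_0}u\|_{L^2}$. So this problem remains uniformly coercive, for the norm $\|\nabla^\delta_{\xi_0}u\|_{L^2}$, when $\xi$ is complex with $|\xi-\xi_0|\le c'/\delta$. Horizontal derivatives commute with $\nabla_\xi^\delta$, so \eqref{ell} holds uniformly for these $\xi$. By Cauchy's inequalities, $\partial_\xi^\alpha\mathsf R_\xi$ has norm $O(\delta^{|\alpha|})$ on $H^{r,0}$ for real $\xi$.

Together with \eqref{kest}, this gives $\|\partial_\xi^\alpha W_\xi\|_{H^{r,0}}\lesssim\jb\xi^{1-|\alpha|}\jb{\delta\xi}^{-2}$ for all $r$. Since $W_\xi$ is supported in a fixed compact set, integrations by parts in $X$ in \eqref{tformula} give \eqref{symb}. Finally, $W_0=0$.
\end{proof}

We now sum the Taylor series. For a holomorphic function $f=\sum f_j\lambda^j$ on $\Omega_\beta$, with values in a Banach space, put
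\[
\Sigma f=\sum_{j<2k}\beta^jf_j+\sum_{j<n}c_{n,j}\beta^{2k+j}f_{2k+j}.
\]
By Lemma \ref{lemTaylor}, $L=\Sigma g$.

\begin{lemma}\label{lemSum}
We have $\|\Sigma f-f(\beta)\|\lesssim\beta^{2k}\kappa^n\sup_{\Omega_\beta}\|f\|$. If $f$ is a polynomial of degree less than $2k$, then $\Sigma f=f(\beta)$.
\end{lemma}

\begin{proof}
The second claim is clear. For the first, suppose that $\sup\|f\|\le1$ and write $f=\sum_{j<2k}f_j\lambda^j+\lambda^{2k}R(\lambda)$. Cauchy's inequalities, and the maximum principle on $|\lambda|\le\rho/2$, give $\|R\|\lesssim1$ on $\Omega_\beta$.

If $|w|\le1/\kappa$, then $\operatorname{Re}(1-\gamma w)\ge(1-\gamma)/2$ and $|1-\gamma w|\le2$. Hence
\[
-\tfrac\rho2\log2\le\operatorname{Re}\Lambda(w)\le1+\tfrac\rho2\log2,\qquad|\operatorname{Im}\Lambda(w)|\le\tfrac{\pi\rho}4,
\]
and so $\beta\Lambda(w)\in\Omega_\beta$. The $i$th Taylor coefficient of $w\mapsto R(\beta\Lambda(w))$ is therefore $O(\kappa^i)$. Since $\Lambda(1)=1$, these coefficients add up to $R(\beta)$. Since $\Lambda(0)=0$, the first $n$ of them add up to $\sum_{j<n}c_{n,j}\beta^jf_{2k+j}$. The tail is $O(\kappa^n)$.
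\end{proof}

\begin{prop}\label{propL}
The operator $L$ is real and symmetric. It has the following properties, uniformly in $n$.
\begin{enumerate}
\item[(a)] $|(L-G[0])\psi|_{H^s}\lesssim\mu^k\beta^{2k}\kappa^n|\nabla\psi|_{H^{s+2k+2}}$ for $s\in\mathbb N$.
\item[(b)] $|L\psi+\nabla\cdot(h_b\nabla\psi)|_2\lesssim\mu|\nabla\psi|_{H^4}$.
\item[(c)] $L_\sharp:=L-L_0\in\Op(\jb\xi^2\jb{\delta\xi}^{-2})$. In particular $L\in\Op(\mm^2)$ and $\mu L_\sharp\in\Op(1)$. The symbols of $L$ and $L_\sharp$ vanish at $\xi=0$.
\item[(d)] There is $n_0$ such that $(L\psi,\psi)\simeq|\psi|_\pp^2$ for $n\ge n_0$.
\end{enumerate}
\end{prop}

\begin{proof}
For small real $\lambda$, the operator $g(\lambda)$ is real and symmetric, hence so is each $L_j$. The four properties follow from Lemma \ref{lemSum}.

For (a), apply it to $g(\lambda)\psi-\sum_{j<k}\mu^jS_j\psi$. This function is $O(\mu^k)$ on $\Omega_\beta$ by Lemma \ref{lemSW}, and the subtracted sum has degree at most $2k-1$ in $\lambda$. For (b), apply it to $g(\lambda)\psi-S_0\psi$, which is $O(\mu)$. For (c), apply it to the scalar functions $\partial_\xi^\alpha t_\lambda(\theta,\xi)$. For (d), apply it to $(g(\lambda)\psi,\psi)$. By \eqref{form}, this gives $|((L-g(\beta))\psi,\psi)|\lesssim\kappa^n|\psi|_\pp^2$, and we conclude with the lower bound in \eqref{form}.
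\end{proof}

\subsection{On the number of terms}

\begin{proof}[Proof of Proposition \ref{propLower}]
We may assume that $\ve$ is small. Take $\delta=\ve^{1/(s+1)}$ and $\psi=a(X)\cos(X_1/\delta)$, where $a\ne0$ is a fixed smooth real function supported in the unit ball. Then $|\psi|_2\simeq1$ and $|\psi|_{H^s}\lesssim\delta^{-s}$.

The function $\Phi_{\rm app}=\psi\cosh(z+1-\beta)/\cosh(1-\beta)$ satisfies both boundary conditions, and $(\mu\Delta+\partial_z^2)\Phi_{\rm app}=O(\delta)$ in $L^2$. Its Dirichlet energy is bounded. So is that of the exact potential $\Phi$, which is smaller, and hence $\Phi$ is bounded in $L^2$. Green's formula gives
\[
(\mathcal G^\mu[0,\beta b]\psi,\psi)=\tanh(1-\beta)|\psi|_2^2+O(\delta).
\]
Thus the polynomial $p(\beta)=\mu(\Pi(\beta)\psi,\psi)/|\psi|_2^2$ satisfies $|p(\beta)-\tanh(1-\beta)|\lesssim\delta$ on $[0,\frac12]$. In particular, it is bounded on this interval. By Bernstein's lemma \cite[Theorem 5.5.7]{Ransford}, $|p|\le C^{n+1}$ on the disc $|\beta|\le3$.

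The entire function $f(\beta)=p(\beta)\cosh(1-\beta)-\sinh(1-\beta)$ is then $O(\delta)$ on $[0,\frac12]$ and at most $C^{n+1}$ on the disc. Moreover, $|f(1+i\pi/2)|=1$. We apply the two-constants theorem \cite[Theorem 4.3.7]{Ransford} in the disc slit along $[0,\frac12]$. It gives
\[
1\le(C\delta)^{\vartheta}\,C^{(n+1)(1-\vartheta)}
\]
for an absolute constant $\vartheta\in(0,1)$. This is the claim.
\end{proof}

\section{Derivation of the systems with bathymetry}\label{sDer}

We begin with the structure of the nonlinear terms.

\begin{obs}\label{obsWords}
The operator $G_j[\eta]$ is a finite linear combination of terms $\mu^aW$. Here $W$ is a composition of $j$ multiplications by $\eta$ or $\partial_i\eta$, and of operators $\partial_i$ and $L$. Count one derivative for each $\partial_i$ and each $\partial_i\eta$, and two for each $L$. An induction on \eqref{recG} shows that:
\begin{itemize}
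\item $W$ contains $2a+2$ derivatives, and it begins and ends with $\partial_i$ or $L$;
\item $0\le a\le j$, and $a\ge1$ if $j\ge2$.
\end{itemize}
To compute $Q_j$, we differentiate each factor $\eta$ in turn and transpose what stands to its left. Hence $Q_j[\eta]\psi$ is a combination of terms $\mu^a\partial^\alpha(W_1\psi\,W_2\psi)$ with $|\alpha|\le1$. Such a term contains $j-1$ multiplications and $2a+2$ derivatives in all. Each of $W_1$ and $W_2$ acts on $\psi$ first through $\partial_i$ or $L$. In particular, $Q_1[\eta]\psi=|\nabla\psi|^2-\mu(L\psi)^2$.
\end{obs}

\begin{proof}[Proof of Proposition \ref{propDN}]
We may assume that $s\ge2$, so that $H^s$ is an algebra. Let $G_j^0$ and $Q_j^0$ be given by Definition \ref{defG} with $G[0]$ in place of $L$. The proof has three steps.

\smallskip\noindent\underline{Step 1.} \emph{The Taylor coefficients.} We use the identity behind Zakharov's Hamiltonian structure \cite{Zakharov}, which follows from the shape derivative formula \cite[Theorem 3.21]{Lannes}:
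\begin{equation}\label{shape}
\frac{\rm d}{{\rm d}\tau}(G[\eta+\tau\dot\eta]\psi,\psi)\Big|_{\tau=0}=\int\dot\eta\,\mathcal Q[\eta]\psi.
\end{equation}
By polarization, it gives
\[
\frac{\rm d}{{\rm d}\tau}G[\tau\zeta]=-\nabla\cdot(\zeta\nabla\,\bullet)-\mu\,\mathsf N(\tau)^*\frac{\zeta}{1+\mu\tau^2|\nabla\zeta|^2}\mathsf N(\tau),\qquad\mathsf N(\tau)=G[\tau\zeta]+\tau\nabla\zeta\cdot\nabla.
\]
Comparing with \eqref{recG}, we see that $G^0_j[\zeta]$ is the coefficient of $\tau^j$ in $G[\tau\zeta]$.

Next, $(G[\tau(\zeta+\tau'\dot\eta)]\psi,\psi)$ is holomorphic in $(\tau,\tau')$ near the origin. By \eqref{shape}, its $\tau'$-derivative at $\tau'=0$ is $\tau\int\dot\eta\,\mathcal Q[\tau\zeta]\psi$. Hence $Q^0_j[\zeta]\psi$ is the coefficient of $\tau^j$ in $\tau\mathcal Q[\tau\zeta]\psi$.

\smallskip\noindent\underline{Step 2.} \emph{The Taylor remainders.} Let $\operatorname{dist}(\tau,[0,\ve])<\rho'$. We decrease $\rho'$ so that $|1+\mu\tau^2|\nabla\zeta|^2|\ge\frac12$. By Lemma \ref{lemSW}, $G[\tau\zeta]\psi$ is the sum of a polynomial in $\tau$ of degree at most $2k-1$ and of a holomorphic function that is $O(\mu^k)$ in $H^s$.

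The same is true of $\tau\mathcal Q[\tau\zeta]\psi$. To see this, insert the expansion of Lemma \ref{lemSW} in $\mathcal Q$ and expand the denominator in powers of $\mu$. A term of order $\mu^i$, with $i=1+j+j'+r$, has degree at most $(2j+1)+(2j'+1)+2r=2i$ in $\tau$. So the terms with $i\le k-1$ contribute a polynomial of degree at most $2k-1$ to $\tau\mathcal Q$.

By Cauchy's inequalities, the derivatives of order $2k$ of both functions are $O(\mu^k)$ on $[0,\ve]$. Taylor's formula now gives the estimate of the proposition for $G[0]$, $G_j^0$ and $Q_j^0$, with error $C(M)\mu^k\ve^{2k}$.

\smallskip\noindent\underline{Step 3.} \emph{Replacing $G[0]$ by $L$.} By Lemma \ref{lemSymb}, Proposition \ref{propL}(c) and Lemma \ref{lemCalc}, we have $|G[0]u|_{H^r}+|Lu|_{H^r}\lesssim|\nabla u|_{H^{r+1}}$. In each term of Observation \ref{obsWords}, we replace the factors $G[0]$ by $L$ one at a time. By Proposition \ref{propL}(a), each replacement costs $C(M)\mu^k\beta^{2k}\kappa^n$. The number of derivatives lost depends only on $k$.
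\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCons}]
In view of Proposition \ref{propDN}, it only remains to insert the filters. We do so one at a time, using
\[
|(1-J)u|_{H^r}\lesssim K^{-12k}|\nabla u|_{H^{r+12k}}=(\mu\ve)^{2k}|\nabla u|_{H^{r+12k}}
\]
and increasing $s_k$ by $12k+1$.
\end{proof}

\section{Long time well-posedness and convergence}\label{sWP}

From now on $n\ge n_0$ and $N\ge N_0$, where $N_0$ is a sufficiently large absolute integer. We write \eqref{model} as
\[
\partial_tU=\mathbb V(U):=\mathbb LU+\ve\mathbb B(U,U)+\ve\mathbb H(U),\qquad\mathbb L(\zeta,\psi)=(L\psi,-\zeta).
\]
Here $\ve\mathbb H$ collects the terms with $j\ge2$. The map $\mathbb B$ is symmetric and bilinear, with $\mathbb B(U,U)=(B_1(\zeta,\psi),-B_2(\psi,\psi))$ and
\[
B_1(\zeta,\psi)=JG_1[J\zeta]J\psi,\qquad B_2(\psi,\psi')=\tfrac12J\big(\nabla J\psi\cdot\nabla J\psi'-\mu(LJ\psi)(LJ\psi')\big).
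\]
We let $L$ act on pairs componentwise, so that it commutes with $\mathbb L$. We also set
\[
|(\zeta,\psi)|_Y=|\zeta|_2+|\psi|_\mm,\qquad\mathcal E_0(\zeta,\psi)=|\zeta|_2^2+(L\psi,\psi)\simeq\|(\zeta,\psi)\|_0^2.
\]

\subsection{Preliminary estimates}

\begin{lemma}\label{lemEquiv}
For every integer $l\ge1$,
\[
\|U\|_l\simeq\|U\|_0+|L^lU|_Y\simeq\|U\|_0+\|L^lU\|_0.
\]
Consequently, the group $e^{t\mathbb L}$ is bounded on $X^l$, uniformly in $t$ and in the parameters.
\end{lemma}

\begin{proof}
The second and third quantities are $\lesssim\|U\|_l$ by Proposition \ref{propL}(c) and Lemma \ref{lemCalc}.

For the converse, apply Proposition \ref{propL}(d) to $\mm^{s+1}(D)u$. Since $\mm^2\le1+\pp^2$ and $[L,\mm^{s+1}(D)]\in\Op(\mm^{s+2})$, we obtain
\[
|u|_{\mm^{s+2}}\lesssim|Lu|_{\mm^s}+|u|_{\mm^{s+1}}.
\]
Iteration and interpolation give $|u|_{\mm^{s+2l}}\lesssim|L^lu|_{\mm^s}+|u|_2$ for $s=0,1$. We use this for $u=\zeta$ and for $u=(1-\chi(D))\psi$. The low frequencies satisfy $|\chi(D)\psi|_{\mm^{2l}\pp}+|L^l\chi(D)\psi|_\mm\lesssim|\psi|_\pp$. This proves the first equivalence.

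The second one follows from $|L^l\psi|_\mm\le|L^l\psi|_\pp+C|\psi|_{\mm^{2l-1}\pp}$ and interpolation.

For fixed parameters, $\mathbb L$ is a bounded perturbation of the flat bottom generator, so it generates a group on $X^l$. This group conserves $\mathcal E_0(U)$ and $\mathcal E_0(L^lU)$, which gives the last claim.
\end{proof}

The filter is chosen so that the cubic and higher order terms are semilinear perturbations of size $\ve$.

\begin{lemma}\label{lemHigh}
If $\|U\|_N,\|U'\|_N\le M$, then $\|\mathbb H(U)-\mathbb H(U')\|_N\le C(M)\|U-U'\|_N$.
\end{lemma}

\begin{proof}
For $r\ge0$, let $\omega_r=\mm^{2N}\jb{\xi/K}^r$. We have $\omega_r(\xi_1+\xi_2)\lesssim\omega_r(\xi_1)+\omega_r(\xi_2)$ and $\omega_r\ge\jb\xi^2$. Hence $|fg|_{\omega_r}\lesssim|f|_{\omega_r}|g|_{\omega_r}$. Moreover,
\begin{gather*}
|\nabla u|_{\omega_r}\lesssim K|u|_{\omega_{r+1}},\qquad|Lu|_{\omega_r}\lesssim K|\nabla u|_{\omega_{r+1}},\\
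|J\zeta|_{\omega_r}\lesssim\|U\|_N,\qquad|\nabla J\psi|_{\omega_r}\lesssim K^{1/2}\|U\|_N.
\end{gather*}
Consider a term of Observation \ref{obsWords} with $j\ge2$, viewed as a multilinear map on $X^N$. In the first equation, its norm is $\lesssim\ve^{j-1}\mu^aK^{2a+1}K^{1/2}$. In the second equation, its norm is $\lesssim\ve^{j-1}\mu^aK^{2a}\cdot K\cdot K$. There the first extra factor $K$ comes from the two factors $\nabla J\psi$, and the second from the weight $\pp$.

Since $1\le a\le j$ and $j\ge2$, we have $2a+2\le6\min\{a,j-1\}$. Both bounds are therefore $\lesssim1$.
\end{proof}

The next lemma is proved in Appendix \ref{A2}. Estimate \eqref{Leib} says that $L^N$ obeys the Leibniz rule on the quadratic terms, up to a remainder that loses no derivative.

\begin{lemma}\label{lemQuad}
We have
\begin{align}
\|\mathbb B(U,U')\|_{N-1}&\lesssim\|U\|_N\|U'\|_N,\label{crude}\\
|\mathbb B(L^NU,U')|_Y&\lesssim\|U\|_{N+1}\|U'\|_N,\label{smooth}\\
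|L^N\mathbb B(U,U')-\mathbb B(L^NU,U')-\mathbb B(U,L^NU')|_Y&\lesssim\|U\|_N\|U'\|_N.\label{Leib}
\end{align}
Moreover, the seminorms of $B_1(\zeta,\bullet)$ in $\Op(\mm^2)$ with indices $r$ and $|\alpha|\le1$ are $\lesssim|\zeta|_{H^{r+c_*+2}}$, where $c_*$ is an absolute constant.
\end{lemma}

The non-cavitation condition enters only through the following G\aa rding inequality.

\begin{lemma}\label{lemGard}
Suppose that $|\zeta|_{H^4}\le M$ and $h_b+\ve\zeta\ge h_{\min}/2$. Then $\sA=L+\ve B_1(\zeta,\bullet)$ satisfies
\[
(\sA u,u)\ge c|u|_\mm^2-C(M)|u|_2^2.
\]
\end{lemma}

\begin{proof}
Let $f=Ju$, so that $(B_1(\zeta,u),u)=\int(J\zeta)(|\nabla f|^2-\mu(Lf)^2)$. We have $|J\zeta-\zeta|_{L^\infty}\lesssim MK^{-2}$, $|\nabla f|_2\lesssim K|u|_2$ and $\mu\ve|Lf|_2^2\lesssim|u|_2^2$. Hence
\[
(\sA u,u)\ge(Lu,u)+\ve\int\zeta|\nabla f|^2-C(M)|u|_2^2.
\]
Put $c_1=h_{\min}/(2+2|b|_{L^\infty})$ and $\tau=\min\{1-c_1,\ \ve|\zeta|_{L^\infty}/h_{\min}\}$. Then $\ve\zeta\ge-\tau h_b$. Since $\tau\mu K^5\le C(M)$, Proposition \ref{propL}(b) gives
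\[
\tau\int h_b|\nabla f|^2\le\tau(Lf,f)+C(M)|u|_2^2.
\]
Next, let $\tilde J=(1+c_1-J^2)^{1/2}\in\Op(1)$. Then
\[
(1+c_1)L=JLJ+\tilde JL\tilde J+J[J,L]+\tilde J[\tilde J,L].
\]
The second term is nonnegative and the last two belong to $\Op(\mm)$. Thus $(Lf,f)\le(1+c_1)(Lu,u)+C|u|_2|u|_\mm$.

Altogether, $(\sA u,u)\ge c_1^2(Lu,u)-C(M)|u|_2|u|_\mm$. We conclude with Proposition \ref{propL}(d) and Young's inequality.
\end{proof}

\subsection{The stability estimate}

\begin{prop}\label{propStab}
Let $U,U'\in C([0,t_*];X^{N+1})\cap C^1([0,t_*];X^N)$ satisfy $\partial_tU=\mathbb V(U)$ and $\partial_tU'=\mathbb V(U')+\mathbf r$. Write $U=(\zeta,\psi)$, and assume that on $[0,t_*]$
\[
h_b+\ve\zeta\ge h_{\min}/2,\qquad\|U\|_{N-1}\le M_1,\qquad\|U\|_N+\|U'\|_{N+1}\le M_2.
\]
Then there are $C_1=C(M_1)\ge1$ and $C_2=C(M_1,M_2)$ such that
\[
\|(U-U')(t)\|_N\le C_1e^{C_2\ve t}\Big(\|(U-U')(0)\|_N+C_2\int_0^t\|\mathbf r\|_N\Big).
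\]
\end{prop}

\begin{proof}
Let $Z=U-U'$ and $\dot Z=(\dot\zeta,\dot\psi)=L^NZ$. We proceed in four steps.

\smallskip\noindent\underline{Step 1.} \emph{The equations for $Z$ and $\dot Z$.} We have $\mathbb B(U,U)-\mathbb B(U',U')=\mathbb B(U+U',Z)$. Since $L^N(U+U')=\dot Z+2L^NU'$, estimate \eqref{Leib} gives
\[
L^N\mathbb B(U+U',Z)=2\mathbb B(U,\dot Z)+2\mathbb B(L^NU',Z)+O_Y(M_2\|Z\|_N).
\]
By \eqref{crude}, \eqref{smooth} and Lemma \ref{lemHigh}, it follows that
\begin{equation}\label{lin}
\partial_tZ=\mathbb LZ+F,\qquad\partial_t\dot Z=\mathbb L\dot Z+2\ve\mathbb B(U,\dot Z)+\dot F,
\end{equation}
where $\|F\|_0+|\dot F|_Y\le C_2(\ve\|Z\|_N+\|\mathbf r\|_N)$. In the same way, $\partial_tU=\mathbb LU+\ve\overline F$ with $\|\overline F\|_{N-1}\le C_2$.

\smallskip\noindent\underline{Step 2.} \emph{The good unknown.} Set $V=\nabla J\psi$, $w=LJ\psi$, and
\[
\sS=B_1(\zeta,\bullet),\qquad\sT=JV\cdot\nabla J,\qquad\sW=\mu JwLJ,\qquad\sC=\mu JwJ.
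\]
With $\sA=L+\ve\sS$, the second system in \eqref{lin} reads
\[
\partial_t\dot\zeta=\sA\dot\psi+\ve(\sT^*-\sW^*)\dot\zeta+\dot F_1,\qquad\partial_t\dot\psi=-\dot\zeta-\ve(\sT-\sW)\dot\psi+\dot F_2.
\]
We have $\sW=\sC L+\sW'$ with $\sW'=\mu Jw[L,J]$. We also have $\partial_t\sC=\sC_1+\ve\sC_2$, where
\[
\sC_1=-\mu J(LJ\zeta)J,\qquad\sC_2=\mu J(LJ\overline F_2)J.
\]
By Lemmas \ref{lemCalc} and \ref{lemQuad}, and since $\mu\ve=K^{-6}$,
\begin{equation}\label{orders}
\begin{gathered}
\sS,\ \partial_t\sS\in\Op(\mm^2),\qquad\sT,\ \sW\in\Op(\jb\xi),\qquad\sT+\sT^*,\ \sW',\ \partial_t\sC_1\in\Op(1),\\
\ve\sC,\ \ve\sC_1,\ \ve\sC_2\in\Op(\jb\xi^{-6}).
\end{gathered}
\end{equation}
Only finitely many seminorms of these operators are used below, with $|\alpha|\le1$ in the case of $\sS$ and $\partial_t\sS$. Their number does not depend on $N$. For $N_0$ large, they are therefore bounded by $C_2$. For $\sS$, $\ve\sC$ and $\ve\sC_1$, they are bounded by $C(M_1)$.

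Define $\Psi=\dot\psi-\ve\sC\dot\zeta$ and $\mathfrak a=1+\ve\sC_1$. The terms $\ve L\sC\dot\zeta$ and $\ve\sC L\dot\psi$ cancel in the equations for $\dot\zeta$ and $\Psi$, and we find
\begin{equation}\label{good}
\begin{cases}
\partial_t\dot\zeta=\sA\Psi+\ve\sT^*\dot\zeta+\ve r_1+\dot F_1,\\
\partial_t\Psi=-\mathfrak a\dot\zeta-\ve\sT\Psi+\ve r_2+\dot F_2-\ve\sC\dot F_1,
\end{cases}
\end{equation}
with
\begin{align*}
r_1&=\sS(\ve\sC)\dot\zeta-\sW'^*\dot\zeta,\\
r_2&=\sW'\dot\psi-\sT(\ve\sC)\dot\zeta-\ve\sC_2\dot\zeta-\ve\sC\big(\sS\dot\psi+(\sT^*-\sW^*)\dot\zeta\big).
\end{align*}
By \eqref{orders}, $|r_1|_2+|r_2|_\mm\le C_2|\dot Z|_Y$.

\smallskip\noindent\underline{Step 3.} \emph{The energy.} Let $E=(\mathfrak a\dot\zeta,\dot\zeta)+(\sA\Psi,\Psi)$. By \eqref{orders},
\[
|\Psi-\dot\psi|_\mm+|(\mathfrak a-1)\dot\zeta|_\mm\le C(M_1)|\dot\zeta|_{\mm^{-1}}.
\]
Together with Lemma \ref{lemGard}, this gives
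\[
c|\dot Z|_Y^2-C(M_1)\big(|\dot\zeta|_{\mm^{-1}}^2+|\dot\psi|_2^2\big)\le E\le C(M_1)|\dot Z|_Y^2.
\]
By interpolation, $|\dot\zeta|_{\mm^{-1}}+|\dot\psi|_2\le\iota\|Z\|_N+C_\iota\|Z\|_0$ for every $\iota>0$. Lemma \ref{lemEquiv} then shows that, for a large enough constant $C_3=C(M_1)$, the functional
\[
\mathcal E=E+C_3\mathcal E_0(Z)
\]
is equivalent to $\|Z\|_N^2$, with constants depending only on $M_1$.

\smallskip\noindent\underline{Step 4.} \emph{The energy estimate.} The operators $\mathfrak a$ and $\sA$ are symmetric. When we differentiate $E$ using \eqref{good}, the two terms $(\mathfrak a\dot\zeta,\sA\Psi)$ cancel. What remains is
\begin{align*}
\frac12\frac{{\rm d}E}{{\rm d}t}={}&\frac\ve2((\partial_t\sC_1)\dot\zeta,\dot\zeta)+\frac\ve2((\partial_t\sS)\Psi,\Psi)+\ve(\mathfrak a\dot\zeta,\sT^*\dot\zeta)-\ve(\sA\Psi,\sT\Psi)\\
&+(\mathfrak a\dot\zeta,\ve r_1+\dot F_1)+(\sA\Psi,\ve r_2+\dot F_2-\ve\sC\dot F_1).
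\end{align*}
For the transport terms, we write
\begin{align*}
2(\sA\Psi,\sT\Psi)&=\big(((\sT+\sT^*)\sA+[\sA,\sT])\Psi,\Psi\big),\\
2(\mathfrak a\dot\zeta,\sT^*\dot\zeta)&=\big(((\sT+\sT^*)\mathfrak a+[\mathfrak a,\sT^*])\dot\zeta,\dot\zeta\big).
\end{align*}
By \eqref{orders} and Lemma \ref{lemCalc}, these are bounded by $C_2|\Psi|_\mm^2$ and $C_2|\dot\zeta|_2^2$. The other terms are estimated directly by \eqref{orders}. Finally, $\frac{\rm d}{{\rm d}t}\mathcal E_0(Z)\lesssim\|Z\|_0\|F\|_0$ by \eqref{lin}. Thus
\[
\frac{{\rm d}\mathcal E}{{\rm d}t}\le C_2\big(\ve\mathcal E+\|\mathbf r\|_N\mathcal E^{1/2}\big),
\]
and Gr\"onwall's lemma completes the proof.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thmWP}]
For fixed parameters, the nonlinear part of $\mathbb V$ is a continuous polynomial map from $X^N$ to every $X^{N'}$, because it ends with the filter $J$. Picard iteration gives a unique maximal solution, which depends continuously on the data. It continues as long as $\|U\|_N$ stays bounded, and it keeps any additional regularity of the data. By density, it is enough to prove the uniform bound for $U_0\in X^{N+1}$ with $h_b+\ve\zeta_0\ge\frac34h_{\min}$.

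Let $C_L$ be the bound for $e^{t\mathbb L}$ on $X^{N-1}$ from Lemma \ref{lemEquiv}. Put $M_1=C_LM+1$ and $M_2=2C_1M$, where $C_1=C(M_1)$ is the constant of Proposition \ref{propStab}. Consider a time interval $[0,t_*]\subset[0,T/\ve]$ on which $\|U\|_N\le M_2$. By Duhamel's formula, \eqref{crude} and Lemma \ref{lemHigh}, we have on this interval
\[
\|U(t)\|_{N-1}\le C_LM+C(M_2)T,\qquad\ve|\zeta(t)-\zeta_0|_{L^\infty}\le C(M_2)T.
\]
For $T$ small in terms of $M$, Proposition \ref{propStab} therefore applies with $U'=0$. It gives
\[
\|U(t)\|_N\le C_1e^{C_2T}\|U_0\|_N\le\tfrac32C_1\|U_0\|_N<M_2.
\]
By continuity, the solution exists and satisfies this bound on $[0,T/\ve]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmConv}]
Theorem \ref{thmCons} with $s=2N+1$ gives $\partial_tU'=\mathbb V(U')+\mathbf r$ with $\|\mathbf r\|_N\le C(M)\err$. Moreover, $\|U'\|_{N+1}\lesssim M$. By the previous proof, $U$ satisfies the hypotheses of Proposition \ref{propStab} on $[0,T/\ve]$. This proves \eqref{conv}.

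For the last assertion, choose $\iota\in(0,1)$ such that $\|U-U'\|_N\le\iota$ implies $|\zeta-\zeta'|_{L^\infty}\le h_{\min}/2$. As long as $\|U-U'\|_N\le\iota$ and $t\le T'/\ve$, Proposition \ref{propStab} applies and gives $\|U-U'\|_N\le C(M,T')\err t$. This is at most $\iota/2$ when $\err/\ve$ is small enough. We conclude by continuity.
\end{proof}

\appendix
\section{}

\subsection{On a class of pseudo-differential operators}\label{A1}

Every weight satisfies Peetre's inequality $\omega(\xi+\theta)\lesssim\jb\theta^C\omega(\xi)$, uniformly in $\delta\le1\le K$.

\begin{lemma}\label{lemCalc}
Let $\mathcal A\in\Op(\omega)$ and $\mathcal A'\in\Op(\omega')$.
\begin{enumerate}
\item[(i)] $|\mathcal Au|_{\omega'}\lesssim|u|_{\omega\omega'}$. If the symbol of $\mathcal A$ vanishes at $\xi=0$, then $|\mathcal Au|_{\omega'}\lesssim|u|_{\fl\xi\omega\omega'}$.
\item[(ii)] $\mathcal A^*\in\Op(\omega)$, $\mathcal A\mathcal A'\in\Op(\omega\omega')$ and $[\mathcal A,\mathcal A']\in\Op(\omega\omega'/\jb\xi)$. If the symbol of $\mathcal A'$ vanishes at $\xi=0$, so does that of $\mathcal A\mathcal A'$.
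\item[(iii)] $K^{-a}J\in\Op(\jb\xi^{-a})$ for $a\ge0$. The seminorms of index $r$ in $\Op(1)$ of the multiplication by $f$ are $\lesssim|f|_{H^{r+2}}$.
\end{enumerate}
Each bound uses finitely many seminorms, whose indices depend only on the exponents of the weights and on the seminorm being estimated. The bound of type {\rm(i)} for a commutator uses only seminorms with $|\alpha|\le1$.
\end{lemma}

\begin{proof}
Multiplication by $e^{iX\cdot\theta}$ translates the Fourier transform. So (i) follows from the inequalities of Minkowski and Peetre, and from the mean value theorem near $\xi=0$.

For (ii), we use the identities
\begin{align*}
\big(e^{iX\cdot\theta}t(\theta,D)\big)^*&=e^{-iX\cdot\theta}\,\overline t(\theta,D-\theta),\\
e^{iX\cdot\theta}t(\theta,D)\,e^{iX\cdot\theta'}t'(\theta',D)&=e^{iX\cdot(\theta+\theta')}t(\theta,D+\theta')t'(\theta',D),
\end{align*}
and integrate in $\theta$ and $\theta'$. For the commutator, the integrand is
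\[
\big(t(\theta,\xi+\theta')-t(\theta,\xi)\big)t'(\theta',\xi)-\big(t'(\theta',\xi+\theta)-t'(\theta',\xi)\big)t(\theta,\xi).
\]
By the mean value theorem, it gains a factor $\jb\xi^{-1}$ at the cost of powers of $\jb\theta$ and $\jb{\theta'}$.

For (iii), note that $\jb\xi\lesssim K$ on the support of $\chi(\xi/K)$. The symbol of the multiplication by $f$ is $(2\pi)^{-d}\hat f(\theta)$, with respect to the Lebesgue part of $\nu$.
\end{proof}

\subsection{Estimates on the quadratic terms}\label{A2}

\begin{proof}[Proof of Lemma \ref{lemQuad}]
We say that a bilinear operator $B$ has symbol $a$ if
\[
B(e^{iX\cdot\xi_1},e^{iX\cdot\xi_2})=\int e^{iX\cdot(\theta+\xi_1+\xi_2)}a(\theta,\xi_1,\xi_2)\dd\nu(\theta).
\]
Below, $\varkappa$ denotes nonnegative functions of $\theta$, or of $(\theta,\theta')$, all of whose moments with respect to $\nu$ are uniformly bounded.

\smallskip\noindent\underline{Step 1.} \emph{Bounds on the symbols.} We claim that there is an absolute constant $c_*$ such that, for $|\alpha_1|,|\alpha_2|\le1$, the symbols of $B_1$ and $B_2$ satisfy
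\begin{equation}\label{bil}
|\partial_{\xi_1}^{\alpha_1}\partial_{\xi_2}^{\alpha_2}a|\le\varkappa(\theta)\min\Big\{\frac{\omega_1(\xi_1)}{\jb{\xi_1}^{|\alpha_1|}}\jb{\xi_2}^{c_*},\ \frac{\omega_2(\xi_2)}{\jb{\xi_2}^{|\alpha_2|}}\jb{\xi_1}^{c_*}\Big\}.
\end{equation}
Here $(\omega_1,\omega_2)=(\jb\xi,\mm^2)$ for $B_1$, and $(\omega_1,\omega_2)=(\jb\xi,\jb\xi)$ for $B_2$.

Consider an operator $\mathcal A_0(\mathcal A_1f\cdot\mathcal A_2g)$ with $\mathcal A_i\in\Op(\omega^{(i)})$. Its symbol is a superposition of the products
\[
t_0(\theta_0,\xi_1+\xi_2+\theta_1+\theta_2)\,t_1(\theta_1,\xi_1)\,t_2(\theta_2,\xi_2).
\]
By Peetre's inequality, it satisfies \eqref{bil} with $\omega_i=\omega^{(0)}\omega^{(i)}$. Since $\mu L\in\Op(\jb\xi)$, this proves both bounds for $B_2$ and the first bound for $B_1$.

The second bound for $B_1$ relies on a cancellation. Write
\[
G_1[\eta]=\big(-\nabla\cdot\eta\nabla-\mu L_0\eta L_0\big)-(\mu L_\sharp)\eta L-L_0\eta(\mu L_\sharp).
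\]
The last two terms satisfy the bound with $\omega_2=\mm^2$, because $\mu L_\sharp\in\Op(1)$. Let $\ell(\xi)=|\xi|\tanh(\delta|\xi|)/\delta$ be the symbol of $L_0$. The first term has symbol
\begin{align*}
&(\xi_1+\xi_2)\cdot\xi_2-\mu\,\ell(\xi_1+\xi_2)\ell(\xi_2)\\
&\qquad=|\xi_2|^2\operatorname{sech}^2(\delta|\xi_2|)+\xi_1\cdot\Big(\xi_2-\mu\,\ell(\xi_2)\int_0^1\nabla\ell(\xi_2+\tau\xi_1)\dd\tau\Big).
\end{align*}
The first summand is a symbol of weight $\mm^2$ in $\xi_2$. Up to powers of $\jb{\xi_1}$, the second one has weight $\jb\xi+\mu\mm^4/\jb\xi\lesssim\mm^2$ in $\xi_2$. The filters $J\in\Op(1)$ preserve these bounds, so \eqref{bil} is proved.

The last assertion of the lemma follows by integrating the second bound in \eqref{bil} against $|\hat\zeta(\xi_1)|$.

Call a variable $\xi_i$ \emph{potential} if the corresponding argument of $B$ is $\psi$ or $\psi'$. By Proposition \ref{propL}(c), $a$ vanishes when a potential variable is zero. So the bounds \eqref{bil} with $\alpha_i=0$ gain a factor $\fl{\xi_i}$ for each potential variable $\xi_i$.

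\smallskip\noindent\underline{Step 2.} \emph{Proof of \eqref{crude} and \eqref{smooth}.} Suppose that a symbol is bounded by $\varkappa\,\omega(\xi_1)\jb{\xi_2}^c$ and supported in $\{|\xi_2|\le|\xi_1|\}$. Young's inequality and $|\hat g|_{L^1}\lesssim|g|_{H^2}$ give, for every $l\ge0$,
\begin{equation}\label{Young}
|B(f,g)|_{\mm^l}\lesssim|f|_{\mm^l\omega}|g|_{H^{c+2}}.
\end{equation}
Without the support condition, the same holds for $l\le1$ with $H^{c+3}$ in place of $H^{c+2}$. The two variables may be exchanged. In a potential variable, the function is replaced by its image under $\fl D$.

Take $N_0\ge c_*+5$. To prove \eqref{crude}, we split the symbols according to the larger frequency. We then apply \eqref{Young} with $l=2N-2$ for $B_1$ and $l=2N-1$ for $B_2$, noting that $\omega_i\le\mm^2$. To prove \eqref{smooth}, we use the version without support condition, with the low norm on $U'$. We conclude with $|L^N\zeta|_{\mm^2}+|L^N\psi|_{\mm^3}\lesssim\|U\|_{N+1}$.

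\smallskip\noindent\underline{Step 3.} \emph{Proof of \eqref{Leib}.} Let $t(\theta',\xi)$ be the symbol of $L^N\in\Op(\mm^{2N})$. It vanishes at $\xi=0$. Omitting the first arguments of $a$ and $t$, the operator $L^NB(f,g)-B(L^Nf,g)-B(f,L^Ng)$ is a superposition over $(\theta,\theta')$ of the symbols
\begin{align*}
R={}&\big(t(\xi_1+\xi_2+\theta)-t(\xi_2)\big)a(\xi_1,\xi_2)+t(\xi_2)\big(a(\xi_1,\xi_2)-a(\xi_1,\xi_2+\theta')\big)\\
&-t(\xi_1)\,a(\xi_1+\theta',\xi_2).
\end{align*}
Suppose that $|\xi_1|\le|\xi_2|$. The weight $\omega_*=\mm^{2N}/\jb\xi$ is nondecreasing and doubling. Therefore $|t(\xi_1+\xi_2+\theta)-t(\xi_2)|$ and $|t(\xi_1)|$ are both at most $\jb{\xi_1}\omega_*(\xi_2)$, up to powers of $\jb\theta$ and a factor $\varkappa(\theta')$. For the middle term, we use the mean value theorem and \eqref{bil}. This gives
\begin{equation}\label{Rbound}
|R|\le\varkappa(\theta,\theta')\,\mm^{2N}(\xi_2)\frac{\omega_2(\xi_2)}{\jb{\xi_2}}\jb{\xi_1}^{c_*+1}.
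\end{equation}
The symmetric bound holds for $|\xi_2|\le|\xi_1|$.

The bound \eqref{Rbound} also gains a factor $\fl{\xi_i}$ for each potential variable. Indeed, if $|\xi_1|\le1\le|\xi_2|$ and $\xi_1$ is potential, then $a$, $\nabla_{\xi_2}a$ and $t(\xi_1)$ each carry a factor $|\xi_1|$. If both frequencies are at most $1$, then each of the three operators $L^NB(f,g)$, $B(L^Nf,g)$ and $B(f,L^Ng)$ carries the required factors separately.

We now apply \eqref{Young}. For $B_1$ we take $l=0$ and use $\omega_1/\jb\xi=1$ and $\fl\xi\omega_2/\jb\xi\lesssim\pp$. For $B_2$ we take $l=1$ and use $\fl\xi\mm\,\omega_i/\jb\xi\lesssim\pp$. This proves \eqref{Leib}.
\end{proof}

\end{document}
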